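\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[The Schur--Kanev relation]{The Schur--Kanev relation: a converse and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
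We extend the relation of Lange and Rojas between the Schur and Kanev correspondences to arbitrary rational representations and prove a converse. We then classify the fixed point free Kanev correspondences over $\PP^1$, for all finite groups and all ramification. They come from minuscule weights of simply laced root systems. In degree $d$, any other weight forces a number of fixed points of order at least $\sqrt d$, and this order is optimal. We determine the resulting Prym--Tyurin varieties. In exponent at least $3$ exactly one irreducible representation which is not absolutely irreducible occurs.
\end{abstract}

\subjclass[2020]{Primary: 14H40; Secondary: 14H30, 17B22}
\maketitle

\section{Introduction}

An abelian subvariety of a Jacobian $JC$ is a {\it Prym--Tyurin variety of exponent} $e$ if the theta divisor induces on it $e$ times a principal polarization. The main source of examples is {\it Kanev's criterion} (\cite{K1}, \cite[Theorem 12.9.1]{BL}): if $K$ is an effective symmetric correspondence on $C$ without fixed points, whose endomorphism $\kappa$ satisfies
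\begin{equation}\label{quad}
(\kappa-1)(\kappa+e-1)=0
\end{equation}
for an integer $e\ge1$, then $P(C,\kappa)=\im(1-\kappa)$ is a Prym--Tyurin variety of exponent $e$. In \cite{K2} Kanev obtained such correspondences from simply ramified coverings of $\PP^1$ whose fibres are minuscule orbits of Weyl groups of type $A$, $D$, $E$.

Lange and Rojas \cite{LR} considered any Galois covering $X\to\PP^1$ with group $G$, together with a weight $w$ of an absolutely irreducible $\Z[G]$-module. If $H$ is the stabilizer of $w$, their main theorem connects the Schur and Kanev correspondences of $C=X/H$ with the diagonal $\Delta$ and the trace correspondence $T$:
\begin{equation}\label{rel}
\overline S_w+|H|^2(\Delta-\overline K_w)=[(w,w)+1]\,|H|^2\,T .
\end{equation}
They used it to count fixed points, and found examples with other groups and other ramification. Lange and Pauly \cite{LP} proved \eqref{rel} for Weyl groups over any base curve. Carocca, Lange, Rodr\'iguez and Rojas \cite{CLRR} admitted certain representations which are reducible or have irrational characters. In \cite{LR} and \cite{CLRR} the absence of fixed points is a numerical condition which has to be tested group by group. A computer search reported in \cite{CLRR} found no solution of exponent at least $3$ with an irrational character.\\

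Here we determine which correspondences satisfy a relation \eqref{rel}, and we solve the fixed point condition for all groups at once. The relation itself extends formally to all rational representations and all base curves. Our first result is its converse (Theorem \ref{converse}). Let $K$ be an effective symmetric correspondence in the fibre square of a covering $C\to Y$, not containing $\Delta$. Under a hypothesis on the covering which is empty for $g_Y\ge2$, it is a Kanev correspondence if and only if $\kappa$ has no eigenvalue greater than $1$ on the Prym variety of the covering. For $Y=\PP^1$ the hypothesis is that the pencil is complete. So in the fibre square of a complete pencil, every correspondence to which Kanev's criterion applies satisfies \eqref{rel}. Completeness cannot be omitted (Section \ref{incomplete}).

The main result is the following classification (Theorems \ref{free}, \ref{lattice}, \ref{two} and \ref{sqrt}).

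\begin{main}
Let $\overline K_w$ be the Kanev correspondence of a Galois covering of $\PP^1$ with any group $G$ and of a weight $w$ of any rational representation. Put $d=[G:H]$ and $F=(\overline K_w\cdot\Delta)$.
\begin{enumerate}
\item $F=0$ if and only if $Gw$ is a minuscule orbit of a simply laced root system and every local monodromy is a Coxeter element of one of the subsystems listed in Proposition \ref{table}.
\item If $F<\sqrt d/500$, or if $F\le2<d$, then $Gw$ is a minuscule orbit.
\item If $F<d$, then the vectors $gw-w$ generate a root lattice.
\end{enumerate}
\end{main}

The bounds $2$ and $d$ are sharp. So is the order $\sqrt d$, but we have not optimized the constant.

It follows that all Prym--Tyurin varieties obtained from fixed point free Kanev correspondences over $\PP^1$ are products of specializations of Kanev's original ones. For odd exponent they are products of Jacobians (Theorem \ref{varieties}). We also settle the question left by the search in \cite{CLRR}. For an irreducible faithful representation and exponent at least $3$, the group $G$ is a Weyl group, its rotation subgroup, or the Hessian group of order $648$ (Theorem \ref{groups}). The last case has character field $\Q(\sqrt{-3})$ and gives Prym--Tyurin varieties of exponent $6$ in every dimension.

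The idea of turning an eigenvalue bound for a graph into a root system is due to Cameron, Goethals, Seidel and Shult \cite{CGSS}. Graphs were first used systematically for Prym--Tyurin varieties, as far as we know, by Salomon \cite{Sa}.\\

Section 2 contains the relation and its converse. In Section 3 we classify the fixed point free Kanev correspondences, and in Section 4 we treat those with few fixed points. Section 5 describes the abelian varieties and the groups. The examples are in Section 6. All curves are smooth, projective and connected over $\CC$, and the notation for root systems is that of \cite{Bou}.

\section{The Schur and Kanev correspondences}

Let $\pi:X\to Y$ be a Galois covering with group $G$ and let $H$ be a subgroup of index $d\ge2$. Then $\pi$ is the composition of $\varphi:X\to C=X/H$ and $\psi:C\to Y$. Put $\Omega=G/H$. For a point $z\in X$ with trivial stabilizer, $\varphi(az)\mapsto a^{-1}H$ identifies a fibre of $\psi$ with $\Omega$, and this identification is unique up to the action of $G$. Hence the correspondences supported on $C\times_YC$, which we call {\it correspondences over} $Y$, are the same as the $G$-invariant matrices $(K(x,y))_{x,y\in\Omega}$. The diagonal $\Delta$ is the unit matrix, and all entries of $T$ are $1$. A symmetric correspondence over $Y$ acts by its matrix on
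\begin{equation}\label{coh}
H^1(C,\Q)=(H^1(X,\Q)\otimes\Q^\Omega)^G .
\end{equation}
The subspace $\Q^\Omega_0$ of vectors with coordinate sum $0$ gives the cohomology of the Prym variety of $\psi$.

Let $W\ne0$ be a rational representation of $G$ with $W^G=0$, and $(\;,\;)$ a negative definite invariant symmetric form on it. By a {\it weight} we mean a vector $w$ whose orbit spans $W$ and such that $(w,gw-w)\in\Z$ for all $g\in G$. This includes the weights of \cite{LR}. We take for $H$ the stabilizer of $w$ and identify $\Omega$ with $Gw$. Let $\Lambda$ be the lattice generated by the differences of elements of $\Omega$. We write $\ip xy=-(x,y)$ and call $|x|^2=\ip xx$ the {\it norm} of $x$. Then $\ip x\lambda\in\Z$ for $x\in\Omega$ and $\lambda\in\Lambda$, and $\Lambda$ is an even lattice.

The {\it Schur correspondence} is $\overline S_w=(\varphi\times\varphi)_*\sum_{g}(w,gw)\Gamma_g$, where $\Gamma_g$ is the graph of $g$. The {\it Kanev correspondence} $\overline K_w$ has the matrix $(x,y)-(w,w)-1+\delta_{xy}$. Its diagonal entries vanish, and
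\begin{equation}\label{dist}
\overline K_w(x,y)=\tfrac12|x-y|^2-1\qquad(x\ne y).
\end{equation}
So it is integral, effective and symmetric.

For the converse we consider the following condition on $\psi$.
\begin{itemize}
\item[$(*)$] Either $g_Y\ge2$; or $g_Y=1$ and $\psi$ does not factor through an \'etale covering of $Y$ of degree $>1$; or $Y=\PP^1$ and $h^0(C,\psi^*\mathcal O(1))=2$.
\end{itemize}

\begin{theorem}\label{converse}
{\rm(a)} The relation \eqref{rel} holds for every weight and every base curve.

{\rm(b)} Let $K$ be an effective symmetric correspondence over $Y$ which does not contain $\Delta$. Consider the statements:
\begin{enumerate}
\item[(i)] $K=\overline K_w$ for some weight $w$ with stabilizer $H$;
\item[(ii)] the eigenvalues of $K$ on $\Q_0^\Omega$ are at most $1$;
\item[(iii)] the eigenvalues of $\kappa$ on the Prym variety of $\psi$ are at most $1$.
\end{enumerate}
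Then {\rm(i)} and {\rm(ii)} are equivalent and imply {\rm(iii)}. If $(*)$ holds, all three are equivalent.
\end{theorem}

\begin{proof}
(a) The multiplicity of $\varphi(bz)$ in $\overline S_w(\varphi(az))$ is
$$
\sum_{h,h'\in H}(w,h'ba^{-1}h^{-1}w)=|H|^2(b^{-1}w,a^{-1}w).
$$
So $\overline S_w$ has the matrix $|H|^2(x,y)$, and \eqref{rel} holds entry by entry.

(b) On $\Q_0^\Omega$ the quadratic form of $\Delta-\overline K_w$ is $a\mapsto|\sum a_xx|^2$. Hence (i) implies (ii). Assume (ii). Let $W$ be the quotient of $\Q^\Omega_0$ by the radical of the semidefinite form of $\Delta-K$, and let $\tilde x\in W$ be the class of $x-\frac1d\sum_yy$. The $\tilde x$ form one orbit and span $W$, and $W^G=0$. For $x\neq y$ we have $|\tilde x-\tilde y|^2=2+2K(x,y)$, which is positive and even. So the $\tilde x$ are distinct weights, and \eqref{dist} gives (i).

By \eqref{coh}, (ii) implies (iii). For the converse it suffices to show that $(H^1(X,\CC)\otimes V)^G\ne0$ for each irreducible constituent $V$ of $\Q_0^\Omega\otimes\CC$. If $g_1,\dots,g_s$ are the local monodromies, this space has dimension
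\begin{equation}\label{euler}
(2g_Y-2)\dim V+\sum_i\codim V^{g_i}.
\end{equation}
This is positive for $g_Y\ge2$. If it vanishes and $g_Y=1$, the normal subgroup $N$ generated by the $g_i$ acts trivially on $V$. So $N$ is not transitive on $\Omega$, and $X/NH\to Y$ is \'etale of degree $>1$. If it vanishes and $Y=\PP^1$, the direct summand $(\pi_*\mathcal O_X\otimes V)^G$ of $\psi_*\mathcal O_C$ has no cohomology. It is therefore a sum of copies of $\mathcal O(-1)$, and $h^0(\psi^*\mathcal O(1))>2$. Both cases contradict $(*)$.
\end{proof}

\begin{cor}\label{criterion}
Let $K$ be a correspondence over $Y$ which satisfies the hypotheses of Kanev's criterion. Suppose that $K$ is neither $0$ nor the graph of an involution. Then $Y=\PP^1$. If moreover the pencil is complete, or if $(K-\Delta)(K+(e-1)\Delta)$ is a multiple of $T$, then $K$ is a Kanev correspondence.
\end{cor}

\begin{proof}
On $\psi^*JY$ the endomorphism $\kappa$ is multiplication by $\deg K\ge2$, so \eqref{quad} forces $JY=0$. The two hypotheses give (iii) with $(*)$, and (ii), respectively.
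\end{proof}

\begin{rem}
The correspondences of \cite{CLRR} satisfy (ii) by construction. So do those attached in \cite{Sa} to strongly regular graphs with second eigenvalue $1$. All of them are thus covered by what follows.
\end{rem}

\section{Fixed points of $\overline K_w$}

From now on $Y=\PP^1$. Dividing by the kernel, we assume that $G$ acts faithfully on $\Omega$. We choose local monodromies $g_1,\dots,g_s$ at the branch points which generate $G$.

Let $K$ be an effective correspondence over $\PP^1$ not containing $\Delta$. For $g\in G$ and an orbit $\Sigma\subset\Omega$ of $\langle g\rangle$, the number $k_\Sigma=\sum_{y\in\Sigma}K(x,y)$ does not depend on $x\in\Sigma$. Put $F(g)=\sum_\Sigma k_\Sigma$. Then
\begin{equation}\label{fix}
F:=(K\cdot\Delta)=\sum_{i=1}^sF(g_i).
\end{equation}
Indeed, an orbit of $g_i$ of length $\ell$ is a point of $C$ at which $\psi$ has the form $u\mapsto u^\ell$. There the branches of $C\times_{\PP^1}C$ other than $\Delta$ are $u'=\zeta^ju$, with $\zeta^\ell=1$ primitive and $0<j<\ell$. They are transversal to $\Delta$ and occur in $K$ with the multiplicities $K(x,g_i^jx)$.

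Now let $K=\overline K_w$. Let $\alpha$ be a difference of two elements of $\Omega$ with $|\alpha|^2=2$, and $s_\alpha$ the reflection in $\alpha$. We say that $\alpha$ {\it fails} at $z\in\Omega$ if $|\ip z\alpha|\ge2$ or $s_\alpha z\notin\Omega$. Let $R$ be the set of those $\alpha$ which fail nowhere. It is stable under all isometries of $\Omega$. Hence it is a simply laced root system, possibly empty, and $G$ normalizes its Weyl group $\cW(R)$. We call the orbits of $\cW(R)$ in $\Omega$ {\it blocks}.

There is only one block if and only if $\Omega$ is a product of Weyl orbits of minuscule fundamental weights of irreducible simply laced root systems, with roots of norm $2$. In this case we call $\Omega$ {\it minuscule}. Then $R$ is the union of these systems and generates $\Lambda$.

Fix $g\in G$. For $x$ in an orbit $\Sigma$ of $\langle g\rangle$, let $\bar x$ be $x$ minus the barycentre of $\Sigma$. These vectors form a set $\overline\Sigma$ and span a subspace $E_\Sigma$. The barycentres are fixed by $g$, hence orthogonal to all $E_\Sigma$, and $(g-1)W=\sum E_\Sigma$. If $\ell=|\Sigma|$, then \eqref{dist} gives
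\begin{equation}\label{mass}
\sum_{x\in\Sigma}|\bar x|^2=\ell-1+k_\Sigma .
\end{equation}
If $k_\Sigma=0$, then $\Sigma$ is a regular simplex. If $k_\Sigma=1$, then $\overline\Sigma=\{\pm\epsilon_1,\dots,\pm\epsilon_m\}$ with orthonormal $\epsilon_i$ and $\ell=2m$. We call $\Sigma$ and its points {\it regular} if $k_\Sigma=0$, or if $k_\Sigma=1$ and $m\ge5$. The differences of norm $2$ in a regular orbit form a root system $R_\Sigma$ of type $A_{\ell-1}$ or $D_m$.

\begin{lem}\label{local}
Two regular orbits satisfy $E_\Sigma\perp E_{\Sigma'}$ or $\overline{\Sigma'}=\pm\overline\Sigma$. A root of $R_\Sigma$ can fail only at irregular points which are not orthogonal to it.
\end{lem}

\begin{proof}
We may assume that both orbits have length at least $2$. For both types of orbit, the shortest nonzero vectors of the weight lattice of $R_\Sigma$ are the $\pm\bar x$ with $x\in\Sigma$. For $y\in\Sigma'$ and $\alpha\in R_\Sigma$ we have $\ip{\bar y}\alpha=\ip y\alpha\in\Z$. So the projection of $\bar y$ to $E_\Sigma$ lies in this lattice. If $E_\Sigma\not\perp E_{\Sigma'}$, the projection is nonzero, whence $|\bar y|\ge|\bar x|$. By symmetry equality holds. Thus $\bar y$ equals its projection and lies in $\pm\overline\Sigma$. Applying the powers of $g$ gives the first assertion.

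It follows that $s_\alpha$ preserves every regular orbit, and that $|\ip y\alpha|\le1$ for regular $y$. This is the second assertion.
\end{proof}

Call a subsystem $\Phi\subset R$ {\it admissible} if its components are of type $A$ and no $x\in\Omega$ has nonzero product with two orthogonal roots of $\Phi$.

\begin{lem}\label{coxeter}
$F(g)=0$ if and only if $g$ is a Coxeter element of an admissible subsystem of $R$.
\end{lem}

\begin{proof}
If $F(g)=0$, all orbits are simplices. By Lemma \ref{local}, the distinct nonempty $R_\Sigma$ are the components of a subsystem $\Phi\subset R$. A point $x\in\Sigma$ has nonzero product only with the roots $\pm(x-y)$, $y\in\Sigma\setminus\{x\}$, of $\Phi$, and no two of these are orthogonal. So $\Phi$ is admissible. The element $g$ permutes each $\overline\Sigma$ cyclically and is trivial on $\Phi^\perp$. Hence it is a Coxeter element of $\Phi$.

Conversely, let $\Phi$ be admissible. Each $x\in\Omega$ is orthogonal to all but at most one of its components. On that one it restricts to a weight of the standard representation or its dual, because every other minuscule weight has nonzero product with two orthogonal roots. So all nonzero differences in $\cW(\Phi)x$ have norm $2$, and $F(g)=0$ by \eqref{dist}.
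\end{proof}

\begin{theorem}\label{free}
$\overline K_w$ is fixed point free if and only if $\Omega$ is minuscule and every local monodromy is a Coxeter element of an admissible subsystem. In this case $G\subset\cW(R)$.
\end{theorem}

\begin{proof}
By \eqref{fix} and Lemma \ref{coxeter}, $F=0$ is equivalent to the condition on the $g_i$. These generate $G$. So this condition implies $G\subset\cW(R)$, and then there is only one block.
\end{proof}

Suppose that $\Omega$ is minuscule and $R$ is irreducible. By Schur's lemma $\sum_x\ip xvx=ev$ for all $v\in W$, where $e$ is the number of $x\in\Omega$ having product $1$ with a given root. Hence the matrix $A=(\ip xy)$ satisfies $A^2=eA$, and \eqref{quad} holds with this {\it exponent} $e$.

\begin{prop}\label{table}
Let $\Omega$ be minuscule. An admissible subsystem lies in one component of $R$. For irreducible $R$ the nonempty admissible subsystems are as follows, up to diagram automorphisms.
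$$
\begin{array}{l|l|c|c|l}
R&w&d&e&\Phi\\ \hline
A_{n-1}&\varpi_1&n&1&\text{all}\\
A_{n-1}&\varpi_k,\ 2\le k\le n-2&\binom nk&\binom{n-2}{k-1}&A_1,\ A_2\\
D_n,\ n\ge4&\varpi_1&2n&2&\text{all containing no }D_2\\
D_n,\ n\ge5&\varpi_n&2^{n-1}&2^{n-3}&A_1,\ A_2,\ D_2,\ D_3\\
E_6&\varpi_6&27&6&A_1,\ A_2\\
E_7&\varpi_7&56&12&A_1,\ A_2
\end{array}
$$
Here $D_m$ denotes the set of all roots supported on $m$ of the coordinates.
\end{prop}

\begin{proof}
The first assertion holds because $\Omega$ is a product. The systems $A_1$ and $A_2$ are the only ones without a pair of orthogonal roots. Call such a pair separated if no $x\in\Omega$ has nonzero product with both roots.

In the first line all pairs are separated. In the second none is, since there is a $k$-subset containing two given letters and avoiding two others. In the third line the separated pairs are those with disjoint supports.

In the fourth line any four signs of $x=\frac12(\pm1,\dots,\pm1)$ can be prescribed. So the separated pairs are those spanning a $D_2$. Each root of an admissible $\Phi$ is then orthogonal to at most one pair $\pm\beta\in\Phi$. This leaves the types $A_1$, $A_2$, $2A_1$, $A_3$, and the last two must be $D_2$ and $D_3$.

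For $E_6$ and $E_7$ the roots orthogonal to a given one form an irreducible system, so $\cW(R)$ is transitive on orthogonal pairs. The highest root and $\alpha_6$, respectively $\alpha_7$, form a pair which is not separated.
\end{proof}

\begin{rem}
The subsystems $A_1$ give the coverings of \cite{K2}. The line $E_6$ was found in \cite[Section 5.1]{LR}, and the case $k=2$ of the second line appears in \cite{O}.
\end{rem}

\section{Correspondences with few fixed points}

We start with a form of the Hurwitz formula.

\begin{lem}\label{hurwitz}
Suppose that $\Omega$ is divided into $d'\ge2$ classes which are permuted by $G$. Let $\theta_i(x)$ be the proportion of points in the $\langle g_i\rangle$-orbit of $x$ lying outside the class of $x$. Then $\sum_i\sum_{x}\theta_i(x)\ge d$.
\end{lem}

\begin{proof}
If $g_i$ has $c_i$ cycles on the set of classes, then $\sum_x\theta_i(x)=\frac d{d'}(d'-c_i)$. The classes define a connected covering of degree $d'$. So $\sum_i(d'-c_i)\ge2d'-2\ge d'$.
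\end{proof}

\begin{theorem}\label{lattice}
If $F<d$, then $\Lambda$ is the root lattice of a simply laced root system.
\end{theorem}

\begin{proof}
The vectors of norm $2$ in $\Lambda$ form such a root system. Suppose that they generate a proper sublattice, and divide $\Omega$ into congruence classes modulo it. By \eqref{dist}, $\overline K_w(x,y)\ge1$ for points in different classes. Hence $F(g_i)\ge\sum_x\theta_i(x)$, and $F\ge d$ by Lemma \ref{hurwitz}.
\end{proof}

The next case is the first one in Ortega's extension \cite{O} of Kanev's criterion.

\begin{theorem}\label{two}
If $F\le2<d$, then $\Omega$ is minuscule.
\end{theorem}

\begin{proof}
Suppose that there are at least two blocks. The covering which they define has at least two branch points, and by Lemma \ref{coxeter} it is unramified where $F(g_i)=0$. So it has exactly two. A local monodromy $g$ at one of them satisfies $F(g)=1$ and permutes the blocks cyclically. One orbit $\Sigma$ of $\langle g\rangle$ has $\overline\Sigma=\{\pm\epsilon_1,\dots,\pm\epsilon_m\}$, and all others are simplices. We have $\Sigma\ne\Omega$, since otherwise $m\ge2$ and $\Omega$ is minuscule. As $\Sigma$ meets every block, the blocks have more than one element.

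Let $y$ lie in an orbit $\Sigma'\ne\Sigma$ of length $\ell'$. This orbit meets several blocks, so $R_{\Sigma'}\not\subset R$. By Lemma \ref{local} the projection of $\bar y$ to $E_\Sigma$ is nonzero. It has norm $<1$ and integral products with all $2\epsilon_i$ and $\epsilon_i\pm\epsilon_j$. Therefore
\begin{equation}\label{half}
\ip y{\epsilon_i}=\pm\tfrac12\qquad\text{for all }y\notin\Sigma\text{ and all }i,
\end{equation}
and $m/4\le1-1/\ell'$. The projection of $\epsilon_1$ to $E_{\Sigma'}$ has norm $\ell'/4$, so $\ell'\le4$. If $m=3$, then $\ell'=4$ and $\bar y\in E_\Sigma$, which is impossible since $g^6=1$ on $E_\Sigma$. Hence $m\le2$.

Take $x\in\Sigma$ with $\bar x=\epsilon_1$ and put $x'=g^mx=x-2\epsilon_1$. Let $\beta\in R$ be any root with $\ip x\beta=1$. The point $y=x-\beta$ lies in the block of $x$. So it differs from $g^{\pm1}x$, and $y\notin\Sigma$. By \eqref{half} the number $\ip\beta{x-x'}$ is odd, which forces $\ip\beta{x'}=0$.

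These roots $\beta$ span the components of $R$ which are not orthogonal to $x$. Hence $\ip{ux}{x'}=\ip x{x'}$ for all $u\in\cW(R)$. Thus the difference between any point in the block of $x$ and any point in the block of $x'$ has norm $4$. This applies to $y$ and $g^my$, although the orbit of $y$ is a simplex with edges of norm $2$. This is a contradiction.
\end{proof}

For the general bound we have to control the irregular orbits. Fix $g\in G$ and let $F'(g)\le F(g)$ be the sum of the $k_\Sigma$ over them. Let $\mathcal B(g)$ be the set of those systems $\Phi=R_\Sigma$, with $\Sigma$ regular, which are not orthogonal to all irregular points. For each $\Phi\in\mathcal B(g)$ choose a root $\alpha_\Phi=x-gx$ with $x\in\Sigma$. Let $f_\Phi$ be the number of irregular points not orthogonal to $\alpha_\Phi$.

\begin{lem}\label{irregular}
{\rm(1)} There are at most $8F(g)$ irregular points.

{\rm(2)} $\sum_{\Phi\in\mathcal B(g)}f_\Phi\rk\Phi\le32F'(g)$.

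{\rm(3)} Fix a Weyl chamber of $R$ in $W\otimes\R$, and let $\bar g$ be the element of $\cW(R)g$ preserving it. Then $\rk(\bar g-1)\le23F(g)$.
\end{lem}

\begin{proof}
(1) Let $\Sigma$ be an orbit of length $\ell$ with $k=k_\Sigma\ge2$, and $M$ the restriction of the matrix $\overline K_w$ to $\Sigma\times\Sigma$. Apart from $k$, the eigenvalues of $M$ are at most $1$. Moreover $\tr M=0$, $\tr M^2\ge\ell k$ and $\tr M^3\ge0$. Hence
$$
-4k^2(k-1)\le\tr\big((1-M)(M+k)^2\big)\le-\ell k(k-1),
$$
so $\ell\le4k$. Irregular orbits with $k=1$ have $\ell\le8$. This proves (1). With \eqref{mass} it also shows that every irregular orbit satisfies
\begin{equation}\label{irr}
\dim E_\Sigma\le7k_\Sigma,\qquad\sum_{z\in\Sigma}|\bar z|^2\le8k_\Sigma .
\end{equation}

(2) The roots $g^j\alpha_\Phi$, $0\le j<\rk\Phi$, are a basis of the span of $\Phi$. Each row of their Gram matrix has a $2$ on the diagonal and at most two further nonzero entries, equal to $\pm1$. So its eigenvalues are at most $4$. Writing $p_\Phi$ for the projection to the span, and summing over the irregular points, we get
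$$
f_\Phi\rk\Phi\le\sum_z\sum_j\ip{\bar z}{g^j\alpha_\Phi}^2\le4\sum_z|p_\Phi\bar z|^2 .
$$
The systems $\Phi$ are mutually orthogonal by Lemma \ref{local}, so \eqref{irr} gives (2).

(3) The products $\ip z{\alpha_\Phi}$ add up to $0$ on each orbit, so $f_\Phi\ge2$. By (2) and \eqref{irr}, the systems in $\mathcal B(g)$ and the irregular $E_\Sigma$ span a space of dimension at most $23F'(g)$. The remaining systems $R_\Sigma$ are orthogonal to this space and lie in $R$. Multiplying $g$ by elements of their Weyl groups, we make it trivial on those of type $A$ and a reflection on those of type $D$. There are at most $F(g)-F'(g)$ of the latter. We obtain $h\in\cW(R)g$ with $\rk(h-1)\le23F(g)$.

After conjugating $h$ by an element of $\cW(R)$, the closed chamber contains a nonempty open subset of the fixed space of $h$. A vector $v$ in this subset is $\cW(R)$-conjugate to $\bar gv$, and both lie in the closed chamber. So $\bar gv=v$, which gives (3).
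\end{proof}

\begin{lem}\label{rank}
Suppose that some difference $\alpha$ of norm $2$ fails at least once, and at no more than $8F$ points. Then $n=\dim W\le200F$.
\end{lem}

\begin{proof}
The map $g\mapsto\bar g$ is a homomorphism onto a group $\overline G$ which permutes the simple roots of $R$. By Lemma \ref{irregular}, $\nu=\codim W^{\overline G}\le23F$. On $R^\perp$ the groups $\overline G$ and $G$ agree and have no invariants. So $n-\nu$ is the number of orbits of $\overline G$ on the simple roots. At most $\nu$ of these orbits are nontrivial. It remains to count the fixed simple roots.

Let $R_0$ be the union of the components of $R$ on which all blocks have the same projection. A fixed simple root outside $R_0$ lies in a component on whose diagram $\overline G$ acts nontrivially. There are at most $\nu$ such components. Each has at most $6$ fixed simple roots, except for those of type $D_m$ with $m\ge9$, which have $m-2$. Let $m_1,m_2,\dots$ be the ranks of the exceptions. As they do not belong to $R_0$, all points of $\Omega$ project to half-spin weights on them. So far we have
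$$
n\le8\nu+\rk R_0+\sum_j(m_j-8).
$$

The set $Z$ of points where $\alpha$ fails is stable under the stabilizer of $\alpha$ in $\cW(R)$. The projection of $\alpha$ to the span of $R_0$ lies in the root lattice and has norm at most $2$. Since $\alpha\notin R$, it is zero. So $Z$ contains an orbit of $\cW(R_0)$. Its projection spans the same space as $R_0$, and therefore $\rk R_0\le|Z|\le8F$.

The projection of $\alpha$ to the span of $D_{m_j}$ is a weight of norm at most $2$, so it has at most two nonzero coordinates. Hence $Z$ contains an orbit of $\prod\cW(D_{m_j-2})$, and $\prod2^{m_j-3}\le8F$. Altogether $n\le184F+8F+\log_2(8F)\le200F$.
\end{proof}

\begin{theorem}\label{sqrt}
If $F<\sqrt d/500$, then $\Omega$ is minuscule.
\end{theorem}

\begin{proof}
Suppose that there are at least two blocks. Then $F\ge1$ by Theorem \ref{free}. Join two points of $\Omega$ if their difference has norm $2$, and let $v$ be the valency of this graph.

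By Lemma \ref{hurwitz}, the orbits of the $\langle g_i\rangle$ which meet several blocks have total length at least $d$. The regular ones among them have total length at least $d-8F>0$. For such an orbit $x-g_ix\notin R$. Hence its root system $\Phi$ lies in $\mathcal B(g_i)$, and $\alpha_\Phi\notin R$ by Lemma \ref{local}. Let $t_\Phi$ be the number of regular orbits of $\langle g_i\rangle$ with root system $\Phi$. Each has length at most $2\rk\Phi$, so
$$
d-8F\le2\sum t_\Phi\rk\Phi ,
$$
the sum being taken over all $i$ and all $\Phi\in\mathcal B(g_i)$ with $\alpha_\Phi\notin R$.

For such a $\Phi$ consider the pairs $(z,\beta)\in\Omega\times G\alpha_\Phi$. At least $t_\Phi|G\alpha_\Phi|$ and at most $dv$ of them satisfy $z-\beta\in\Omega$. The pairs for which $\beta$ fails at $z$ form a nonempty $G$-stable set. So their number is at least $d$, and it is at most $f_\Phi|G\alpha_\Phi|$. It follows that $t_\Phi\le vf_\Phi$. Now Lemmas \ref{irregular} and \ref{rank} give
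\begin{equation}\label{dv}
d\le8F+64Fv,\qquad n\le200F .
\end{equation}

To bound $v$ we count the walks of length $2$ starting at a given point. The vectors of norm $2$ in $\Lambda$ form a simply laced root system of rank at most $n$. In it, a root is an ordered sum of two roots in $2h-4$ ways, where $h\le4n$ is the Coxeter number of its component. Each of the at most $2n$ vectors $\pm2\epsilon_i$ belonging to components of type $D$ is such a sum in at most $2n$ ways. For any other nonzero vector there are at most $14$ ways, the maximum being attained in $E_8$. Counting also the $v$ closed walks, we get
$$
v^2\le8nv+4n^2+14d,\qquad\text{and so}\qquad v\le9n+4\sqrt d .
$$
With \eqref{dv} this yields $d\le115208F^2+256F\sqrt d$. For $F<\sqrt d/500$ the right hand side is less than $0.98\,d$, a contradiction.
\end{proof}

\section{The abelian variety $P(C,\kappa)$ and the group $G$}

In this section $K=\overline K_w$ is fixed point free. Following Kanev, we call a covering with fibre $\Omega$ {\it simply ramified} if its monodromy group is $\cW(R)$ and all local monodromies are reflections.

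\begin{prop}\label{deform}
$(C,\psi,K)$ is the central member of a holomorphic family $(C_t,\psi_t,K_t)$ over a disc, with all $C_t$ smooth, such that for $t\ne0$ the covering $\psi_t$ is simply ramified and $K_t$ is its Kanev correspondence.
\end{prop}

\begin{proof}
Let $|z|<1$ be a small coordinate disc around a branch point, and let $\Phi_j$, of type $A_{\ell_j-1}$, be the components of the associated admissible subsystem. By Lemma \ref{local}, the nontrivial orbits of the local monodromy are copies of the natural permutation sets of the groups $\cW(\Phi_j)=S_{\ell_j}$. Each such orbit gives a component $z=u^{\ell_j}$ of the covering over the disc. Replace it by
$$
z=u^{\ell_j}+tu+a_jt,
$$
with distinct constants $a_j$, using the same polynomial for all copies. For small $t$ the covering over $\frac12<|z|<1$ is canonically isomorphic to the original one. So, doing this at all branch points, we can glue the pieces to the constant family and obtain a smooth family of coverings.

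For small $t\ne0$ the critical points of these polynomials are simple and their critical values are distinct. The new local monodromies are therefore reflections of the $\cW(\Phi_j)$. The monodromy group is a reflection subgroup of $\cW(R)$ containing $G$. It is transitive on $\Omega$, so its roots generate $\Lambda$, and it equals $\cW(R)$. The matrix of $K$ is $\cW(R)$-invariant. Hence it defines a divisor on the relative square of the family, which restricts to $K_t$ for every $t$.
\end{proof}

For simply ramified coverings, Kanev \cite{K2} proved the following (see also the introduction of \cite{KL}). In type $A_{n-1}$ the Prym--Tyurin variety is the Jacobian of the covering of degree $n$ with the same monodromy. In type $D_n$ it is the Prym variety of an \'etale double covering. Both are isomorphisms of principally polarized abelian varieties.

\begin{theorem}\label{varieties}
Suppose that $\kappa$ satisfies \eqref{quad}. Then, as a principally polarized abelian variety, $P(C,\kappa)$ is a product of factors $P_j$, one for each component $R_j$ of $R$. The factor $P_j$ is
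\begin{enumerate}
\item a Jacobian, if $R_j$ is of type $A$;
\item a limit of Prym varieties of \'etale double coverings, if $R_j$ is of type $D$;
\item a limit of the Prym--Tyurin varieties of simply ramified coverings of degree $27$ or $56$, if $R_j$ is $E_6$ or $E_7$.
\end{enumerate}
Nonzero factors of type $D$ occur only if $2\mid e$, and those of type $E$ only if $6\mid e$.
\end{theorem}

\begin{proof}
Write $\Omega=\prod\Omega_j$ and $d_j=|\Omega_j|$. Since $G\subset\cW(R)$, the projections define maps $f_j:C\to C_j$ of degree $d/d_j$. By Theorem \ref{free} the Kanev correspondence of $C_j$ is fixed point free. It defines a Prym--Tyurin variety $P_j$, whose exponent $e_j$ is given in Proposition \ref{table}. From $\ip xy=\sum\ip{x_j}{y_j}$ and \eqref{rel} we get
$$
1-\kappa=\sum_jf_j^*(1-\kappa_j)f_{j*}.
$$
For $i\ne j$ the correspondence $f_{i*}f_j^*$ has a constant matrix, so it is zero on the Jacobians. Hence $\sum f_j^*:\prod P_j\to P(C,\kappa)$ is an isogeny. Moreover $1-\kappa$ acts on $f_j^*P_j$ as $e_jd/d_j$, so $e=e_jd/d_j$ whenever $P_j\ne0$. This gives the divisibilities. It also shows that the theta divisor of $JC$ pulls back to $e$ times the product polarization. By Kanev's criterion the isogeny thus respects principal polarizations, and so it is an isomorphism.

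Finally apply Proposition \ref{deform} to $C_j$. The $P(C_{j,t},\kappa_{j,t})$ form a family of principally polarized abelian varieties over the whole disc. With Kanev's results this gives (2) and (3). In type $A_{n-1}$ the same deformation applies to the covering of degree $n$, for which all subsystems are admissible. So Kanev's isomorphism persists at $t=0$, which gives (1).
\end{proof}

\begin{rem}
Products of Jacobians were obtained from fibre products in \cite{CLRR2}. The simply ramified coverings of degree $27$ with $24$ branch points dominate $\mathcal A_6$ by \cite{ADFIO}.
\end{rem}

Let $\cW(R)^+$ denote the subgroup of elements of determinant $1$. The {\it Hessian group} is the group $G_{25}$ of order $648$ in the list of Shephard and Todd \cite{ST}. By that list, it is the only finite irreducible subgroup of $GL_3(\CC)$ generated by complex reflections of order $3$. It has $12$ root lines, and at most four of them lie in a hyperplane.

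\begin{theorem}\label{groups}
Suppose that $W$ is irreducible over $\Q$ and that $\overline K_w$ is fixed point free of exponent $e\ge3$. Then $G=\cW(R)$, or $G=\cW(R)^+$, or $R=E_6$ and $G$ is the Hessian group. All these cases occur.
\end{theorem}

\begin{proof}
As $G\subset\cW(R)$, the system $R$ is irreducible. So we are in line 2, 4, 5 or 6 of Proposition \ref{table}. A transitive subgroup of $S_n$ generated by transpositions and $3$-cycles is primitive, and so contains the alternating group by Jordan's theorem. This settles type $A$.

Call two roots equivalent if $s_\alpha s_\beta\in G$. The classes are root subsystems and are permuted by $G$. If there is only one class, then $G\supset\cW(R)^+$. By a {\it rotation} we mean an element $\rho\in G$ which is a Coxeter element of a subsystem $A_2$. Its {\it plane} $\Pi$ is the real span of that subsystem. The roots in $\Pi$ are equivalent. A root outside $\Pi\cup\Pi^\perp$ projects to a weight of norm $2/3$ in $\Pi$. For a class $\cC$ we note:
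\begin{enumerate}
\item[(a)] If $\cC$ meets $\Pi\cup\Pi^\perp$, then $\rho\cC=\cC$. This is the case whenever $\cC$ contains an $A_3$. Indeed, the weight lattice of $A_2$ modulo its root lattice is $\Z/3$, and every homomorphism from the lattice $A_3$ to $\Z/3$ vanishes on a root.
\item[(b)] If $\rho\cC=\cC$ and $\cC\not\perp\Pi$, then $R\cap\Pi\subset\cC$. Indeed, for $\beta\in\cC$ outside $\Pi\cup\Pi^\perp$ the root $s_{\rho\beta}\beta=\beta-\rho\beta$ lies in $\cC\cap\Pi$.
\end{enumerate}

{\it Type $D_n$.} The image of $G$ in $S_n$ is transitive and generated by transpositions and $3$-cycles, so it contains all $3$-cycles. Each of these has a lift of order $3$, which is a rotation. By (a) and (b), the roots belonging to lifts of $(123)$ and $(345)$ lie in one class $\cC$. This class contains an $A_3$, so it is stable under all rotations. Hence it contains one of $\epsilon_i\pm\epsilon_j$ for all $i\ne j$, and it is of type $A_{n-1}$ or $D_n$. Any two such subsystems have a common root, so $\cC$ is $G$-stable. Irreducibility gives $\cC=R$.

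{\it Type $E$.} Here $G$ is generated by reflections and rotations. If it contains reflections, their roots form a $G$-stable class $\cC$. If it does not, any class $\cC$ containing an $A_3$ is $G$-stable by (a). In either case $\cC$ spans $W$, and $G\subset\cW(\cC)$ by (b). Since $G$ is transitive on $\Omega$, the system $\cC$ generates $\Lambda$, so $\cC=R$.

It remains to treat the case where $G$ is generated by rotations and no class contains an $A_3$. If two planes are distinct and not orthogonal, then by (a) and (b) every root of one projects to a vector of norm $2/3$ in the other. So all projections between planes are {\it conformal}, that is, similitudes or zero.

Let $U\subset W\otimes\R$ be a subspace with an orthogonal complex structure. Assume that the planes which are complex lines of $U$ do not lie in a union of two complex hyperplanes. The projection of any plane $\Pi\cong\CC$ to $U$ has the form $z\mapsto zu+\bar zu'$. By conformality, each of those complex lines is orthogonal to $u$ or to $u'$. So $u=0$ or $u'=0$. Hence the projection of $\Pi$ to $U^\perp$ is conformal too, and the complex structure extends to $U+\Pi$ so that $\Pi$ is a complex line.

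Start with a plane $U_1$. As $W$ is irreducible, there is a plane $\Pi$ neither contained in $U_1$ nor orthogonal to it. Then $U_2=U_1+\Pi\cong\CC^2$ contains four planes as complex lines, namely $U_1$ and the three images of $\Pi$ under the rotation group of $U_1$. Repeating the step we get $U_3\cong\CC^3$. The three rotations used act irreducibly on $U_3$, so they generate the Hessian group, whose $12$ lines do not lie in two hyperplanes. Since $\dim U_3^\perp\le1$, every plane is now a complex line of $U_3$. Thus $R=E_6$, and $G$ is an irreducible subgroup of $GL_3(\CC)$ generated by reflections of order $3$. It is the Hessian group.

For the existence, let $G$ be transitive on $\Omega$ and generated by Coxeter elements $c_1,\dots,c_r$ of admissible subsystems. The local monodromies $c_1,c_1^{-1},\dots,c_r,c_r^{-1}$ then define a suitable covering. This applies to $\cW(R)$. It applies to $\cW(R)^+$ as well, since this group is generated by the products of adjacent simple reflections and $w$ is fixed by a reflection. The Hessian group is treated in Section \ref{hessian}.
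\end{proof}

\section{Examples}

\subsection{The Hessian group}\label{hessian}
We use the classical description of the $27$ lines by the Hessian polyhedron \cite{Cox}. Let $\omega=e^{2\pi i/3}$ and
$$
\Lambda=\{z\in\Z[\omega]^3: z_1\equiv z_2\equiv z_3\bmod\sqrt{-3}\},\qquad
\ip z{z'}=\tfrac23\operatorname{Re}\sum z_j\bar z'_j .
$$
This is the root lattice $E_6$. Its $72$ roots lie on the $12$ complex lines spanned by the coordinate vectors and the vectors $(1,\omega^a,\omega^b)$. The complex reflections of order $3$ along these lines are Coxeter elements of subsystems $A_2$. They generate the Hessian group $G$, and three of them suffice.

The vectors $(\omega^a,-\omega^b,0)$ and their cyclic permutations form a minuscule orbit $\Omega$ of $27$ elements. The diagonal subgroup of $G$ has three orbits on $\Omega$, distinguished by the position of the zero. A reflection along $(1,1,1)$ maps $(1,-\omega^2,0)$ to $(0,\omega,-1)$, so by cyclic symmetry $G$ is transitive.

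For every $s\ge6$ there are $s$ reflections generating $G$ with product $1$: take pairs $(c,c^{-1})$, and for odd $s$ replace one pair by $(c,c,c)$. Each reflection has six $3$-cycles on $\Omega$. Theorem \ref{free}, the Hurwitz formula and \eqref{euler} give the following.

\begin{prop}
For every $s\ge7$ there are Galois coverings of $\PP^1$ with the Hessian group whose $s$ local monodromies are complex reflections. For $w=(1,-1,0)$ the correspondence $\overline K_w$ is fixed point free. It defines a Prym--Tyurin variety of exponent $6$ and dimension $s-6$ in the Jacobian of a curve of genus $6s-26$.
\end{prop}

\begin{rem}
The stabilizer $H$ of $w$ contains the reflections along $(0,0,1)$ and $(1,1,1)$. So $V=\CC^3$ satisfies $\dim V^H=1$, and $H$ is maximal with this property, as required in \cite{CLRR}. The character field of $V$ is $\Q(\sqrt{-3})$. The other representations in Theorem \ref{groups} are absolutely irreducible. Hence this is the only faithful representation of the kind sought in the introduction of \cite{CLRR}.
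\end{rem}

\subsection{Sharpness of the bounds}
Let $G=S_{n+1}$ with $n\ge2$, and let $\Omega$ be the set of roots of $A_n$. This orbit is not minuscule, and $d=n(n+1)$. The only orbit of a reflection $s_\alpha$ with $k_\Sigma\ne0$ is $\{\pm\alpha\}$, and it has $k_\Sigma=3$. A covering with $2n$ transpositions as local monodromies therefore has $F=6n<6\sqrt d$. So the order $\sqrt d$ in Theorem \ref{sqrt} is optimal, already in the setting of \cite{LR}.

Let $g$ generate the Galois group of $z\mapsto z^5$. By Theorem \ref{converse}, $\Gamma_{g}+\Gamma_{g^{-1}}$ is a Kanev correspondence. It has $F=4$. Its orbit is not minuscule, since the only minuscule orbit with five points is a regular simplex. As $F$ is always even by the Lefschetz formula, Theorem \ref{two} is sharp.

Finally take a covering with fibre $\Omega_1$ and fixed point free Kanev correspondence. Form its fibre product with a double covering branched at two new points, and put $\Omega=\Omega_1\times\{\pm\epsilon\}$ with $|\epsilon|^2=1$. Then $F=d$ by \eqref{fix}, and $\Lambda=\Lambda_1\oplus2\Z\epsilon$ is not generated by vectors of norm $2$. So Theorem \ref{lattice} is sharp.

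\subsection{Incomplete pencils}\label{incomplete}
One might hope that Corollary \ref{criterion} holds without any hypothesis on the pencil. This is false.

\begin{prop}
There are correspondences over $\PP^1$ which satisfy the hypotheses of Kanev's criterion, with $P(C,\kappa)$ of any positive dimension, and which are not Kanev correspondences for any covering.
\end{prop}

\begin{proof}
Let $\psi_1:C_1\to\PP^1$ and $K_1$ be as in Section \ref{hessian}, so that $K_1$ has degree $10$ and exponent $6$. Choose double coverings $\phi,\chi:\PP^1\to\PP^1$ such that $\phi\psi_1$ and $\chi$ have disjoint branch loci. Let $\psi:C\to\PP^1$ be the fibre product of these two maps and $f:C\to C_1$ the projection. Regard $K_1$ as a matrix on the fibre of $\phi\psi_1$, and put
$$
K\big((x,u),(y,v)\big)=K_1(x,y)+(1-\delta_{xy})(1-\delta_{uv}).
$$
This correspondence is effective and symmetric. Each local monodromy changes only one of the two coordinates, so $K$ is fixed point free by \eqref{fix}. The matrix of $\Delta-K$ is $\delta_{xy}-K_1(x,y)+\delta_{uv}-1$. Its last two terms come from trace correspondences of maps to $\PP^1$. Hence $1-\kappa=f^*(1-\kappa_1)f_*$, and \eqref{quad} holds with $e=12$.

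The function on the fibre which takes the value $\pm1$ according to $\psi_1(x)$ has sum $0$ and is an eigenvector of $K$ with eigenvalue $19$. The graph of $K$ on a general fibre of $\psi$ is connected. So for any covering whose fibre square supports $K$, the general fibre is a union of fibres of $\psi$, and condition (ii) of Theorem \ref{converse} fails.
\end{proof}

\begin{rem}
In these examples $P(C,\kappa)\cong P(C_1,\kappa_1)$. We have not classified the correspondences over incomplete pencils which violate (ii), and we do not know whether they can give abelian varieties other than those of Theorem \ref{varieties}.
\end{rem}

\end{document}
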